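# A short proof of the product formulae for Ozsváth–Szabó four-manifold invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs, over $\mathbb Z$, of the Jabuka–Mark gluing theorem and fiber sum formula. The fiber sum formula is reduced to linear algebra in the Floer homology of $\Sigma\times S^1$, which is generated by the relative invariants of $\Sigma\times D^2$. We also find a closed form for the pairing in that formula. It contains terms that the original description omits.

## 1. Results

Let $M$ be a closed, connected, oriented smooth 4-manifold with $b^+(M)\ge2$. Put $\mathbb A(M)=\Lambda^*(H_1(M)/\mathrm{tors})[U]$, with $\deg U=2$. The Ozsváth–Szabó invariant $\Phi_{M,\mathfrak s}:\mathbb A(M)\to\mathbb Z$ is nonzero for finitely many spin$^c$ structures $\mathfrak s$. It is supported in degree
$$\dim\mathfrak s=\tfrac14\big(c_1(\mathfrak s)^2-2\chi(M)-3\operatorname{sign}(M)\big).$$
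Each $\Phi_{M,\mathfrak s}$ is defined only up to sign, and the formulae below hold for a suitable choice of these signs.

Let $M_1,M_2$ contain a surface $\Sigma$ of genus $g\ge1$ and square zero, non-torsion in both. Let $Z_i$ be the complement of its tubular neighborhood, and let $X=Z_1\cup Z_2$ be a fiber sum. Write $\sigma=PD[\Sigma]$, and let $\mathcal R\subset H^2(X)$ be generated by the duals of the rim tori $\gamma\times S^1\subset\Sigma\times S^1$.

Call spin$^c$ structures $\mathfrak s,\mathfrak s_1,\mathfrak s_2$ on $X,M_1,M_2$ *compatible* if they agree on $Z_1$ and $Z_2$. For such a triple, orient $\Sigma$ so that $\langle c_1(\mathfrak s),\Sigma\rangle=-2k\le0$, and set
$$\Phi_{M_i}[x]=\sum_n\Phi_{M_i,\mathfrak s_i+n\sigma}(x)\,t^n,\qquad 
\Phi_X[x]=\sum_n\sum_{r\in\mathcal R}\Phi_{X,\mathfrak s+n\sigma+r}(x)\,t^n .$$

Let $A=\mathbb A(\Sigma)$, let $d=g-1-k$, and let
$$B=\bigoplus_{p+m\le d}\Lambda^pH_1(\Sigma)\,U^m\subset A .$$
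This is the usual copy of $H_*(\mathrm{Sym}^d\Sigma)$. Take a symplectic basis $a_i,b_i$ of $H_1(\Sigma)$, with the sign convention fixed in (F5) below. For $x\in A[U^{-1}]$, let $\operatorname{Res}x$ be the coefficient of $U^{-1}a_1b_1\cdots a_gb_g$. Define
$$Q=U^k\prod_{i=1}^g\Big(1+\frac{a_ib_i}{U}\Big),\qquad 
\varepsilon_k(x)=\sum_{n\ge1}t^{n-1}\operatorname{Res}(Q^nx).$$
At $t=0$, the pairing $\varepsilon_k(xy)$ is the intersection pairing of $\mathrm{Sym}^d\Sigma$ [Mac].

**Theorem 1 (fiber sums).** *Suppose $b^+(M_1),b^+(M_2)\ge2$. Then $\Phi_{X,\mathfrak s}=0$ unless $\mathfrak s$ belongs to a compatible triple. For a compatible triple with $k\ge g$, the invariants of all three manifolds vanish.*

*For $k<g$, the pairing $\varepsilon_k(xy)$ on $B[[t]]$ is unimodular. Let $\mathcal B$ be any basis of $B$, and define $\beta^\circ\in B[[t]]$ by $\varepsilon_k(\beta^\circ\gamma)=\delta_{\beta\gamma}$ for $\beta,\gamma\in\mathcal B$. There is an integer $m$ such that, for all $\alpha_i\in\mathbb A(Z_i)$,*
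$$\Phi_X[\alpha_1\alpha_2]=t^m\sum_{\beta\in\mathcal B}\Phi_{M_1}[\alpha_1\beta]\;\Phi_{M_2}[\beta^\circ\alpha_2].\tag{1}$$
*If $k>0$ and $c_1(\mathfrak s)^2=c_1(\mathfrak s_1)^2+c_1(\mathfrak s_2)^2+8k$, one can take $m=0$.*

Putting $t=e^{2\sigma}$ and summing over the classes of $(\mathfrak s_1,\mathfrak s_2)$ modulo $\sigma$ gives the group ring form used in [JM, Theorem 1.1]. For $g=1$ we have $1^\circ=(1-t)^2$, which is the factor in [JM, Theorem 1.4]. When $k=0$ the formula holds up to a power of $t$, as does the one proved in [JM].

A *cut* of a closed 4-manifold $X$ is a connected separating hypersurface $Y$. Let $K_Y=\delta H^1(Y)\subset H^2(X)$ be the group of classes that vanish on both sides of $Y$. The Floer-theoretic notation in the next theorem is recalled in §§2–3.

**Theorem 2 (gluing).** *Let $X=Z_1\cup_YZ_2$ have $b^+(X)\ge2$, and let $\eta\in H^2(X;\mathbb R)$. Suppose that $\eta|_Y\neq0$, or that $b^+(Z_1),b^+(Z_2)\ge1$. Then, in the Novikov completion of $\mathbb Z[K_Y]$ with respect to $\eta$,*
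$$\big\langle\tau^{-1}\Psi_{Z_1}(\alpha_1),\Psi_{Z_2}(\alpha_2)\big\rangle=e^{h_0}\sum_{h\in K_Y}\Phi_{X,\mathfrak s+h}(\alpha_1\alpha_2)\,e^h$$
*for some $h_0\in K_Y$ independent of the $\alpha_i$.*

This contains [JM, Theorems 1.5 and 1.6]. It is slightly stronger, since $\eta$ need not be changed when $b^+(Z_1)=b^+(Z_2)=0$.

### Previous work and what is new

The product formulae are due to Jabuka and Mark [JM], and theirs is the only proof I know in this generality. Juhász and Zemke [JZ] later developed the perturbed invariants over $\mathbb F_2$. In Seiberg–Witten theory, Muñoz and Wang [MW] treated $k\ne0$ using the Gram matrix of $\Sigma\times S^2$, and I borrow that idea.

The proof in [JM] uses the long computation of the flip map of the Borromean knot in [JM2]. It also uses fully twisted Floer homology computations for that knot, for $\Sigma\times S^1$ and for $T^3$, and it treats genus one separately. We need none of this:

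- Theorem 2 follows from one lemma on moving a cut (§3).
- That the $H_1$-action determines the flip map is an idea from [OS5, JM2]. Here it takes one line, because the knot complex is free of rank one over $A[U^{-1}]$. Formula (1) is then the expansion of a vector in a basis (§4).
- The closed form of the pairing follows from an integrality argument and a change of basepoint (§5). It agrees with the Seiberg–Witten wall-crossing numbers [LL], and appears to be new in Heegaard Floer theory.

**A correction.** Theorem 1.1 of [JM] takes $\beta^\circ$ dual to $\beta$ under "a certain nondegenerate pairing". In the body of that paper this is our pairing at $t=0$, with undetermined scalar factors when $k=0$. I do not claim the formula with that description in general. With it, [JM, Theorem 1.9], from which their Theorem 1.1 is deduced, is false. Section 6 gives a counterexample, and conditions under which the omitted terms vanish.

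## 2. Background

Fix a commutative ring $R$ and a homomorphism $h\mapsto e^h\in R^\times$, defined on a subgroup of $H^2(X)$ that contains $K_Y$ for every cut considered. Floer complexes of cuts are twisted by $R$. We complete $CF^-$ and $CF^\infty$ in $U$, so $CF^-$ is finitely generated and free over $R[[U]]$. The connecting map is $\tau:HF^+\to HF^-$.

**(F1) Composition** [OS3, §3, Theorem 3.9]. The region $W$ between disjoint cuts $Y_0,Y_2$ induces $R$-linear maps $F^\circ_{W,\mathfrak s}$ of the long exact sequences. They are defined up to $\pm e^h$ with $h\in K_{Y_0}+K_{Y_2}$. If a cut $Y_1$ divides $W$ into $W_1$ and $W_2$, then for suitable representatives
$$F_{W_2,\mathfrak s}F_{W_1,\mathfrak s}=\sum_h e^hF_{W,\mathfrak s+h}.$$
Here $h$ runs over $K_{Y_1}$ modulo the classes that vanish on $W$. (The reference states this one summand at a time.)

The sides of a cut are regarded as cobordisms from and to $S^3$. We write $\Psi_Z$ for the image under $F_Z^-$ of the top generator of $HF^-(S^3)$. For an outgoing side, we regard $F_Z^+$ as $R$-valued by taking the coefficient of the bottom generator of $HF^+(S^3)$.

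**(F2) The invariant** [OS3, §§8–9]. If $b^+(W)\geq1$, then $F_W^\infty=0$. If $K_Y=0$ and both sides have $b^+\ge1$, then $\Phi_{X,\mathfrak s}=F^+_{Z_2}\tau^{-1}\Psi_{Z_1}$.

**(F3) Twisted $HF^\infty$** [OS2, Theorem 10.12]. Before completion, $HF^\infty(Y,\mathfrak s;\mathbb Z[H^1(Y)])\cong\mathbb Z[U^{\pm1}]$, and each $e^y$ with $y\in H^1(Y)$ acts as a power of $U$.

**(F4) Formal properties** [OS2, §8; OS3, §3]. Elements of $\mathbb A(W)$ can be inserted in $F_W$, and they multiply under composition. The complex $CF^-(-Y)$ is the $R$-dual of $CF^+(Y)$, and turning a cobordism around transposes its map. Thus $F^+_{Z_2}=\pm\langle\,\cdot\,,\Psi_{Z_2}\rangle$. All maps are homogeneous when $e^h$ is given grading $-c_1(\mathfrak s)\cdot h$.

Some of (F4) is stated in [OS3] without twisting. Those identities are proved one homotopy class of polygons at a time. The twisting weight depends only on the homotopy class, so they hold with twisting too.

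The last two facts concern $D=\Sigma\times D^2$. Its 0- and 1-handles have boundary $P=\#^{2g}S^1\times S^2$, and its 2-handle is attached along the 0-framed Borromean knot. Let $\mathfrak t_k$ be the spin$^c$ structure on $\partial D$ that extends over $D$ with $\langle c_1,\Sigma\rangle=-2k$. We twist by $e^\sigma=t$, with rim tori acting trivially. Then $t$ has grading $2k$ and $U$ has grading $-2$.

**(F5) The Borromean knot** [OS4, §9]. Its knot complex is $C=\Lambda^*H^1(\Sigma)[U^{\pm1}]$, with zero differential. The summand $\Lambda^pU^{-i}$ lies in filtration $(i,j)=(i,i+p-g)$ and grading $i+j$. The classes $a_i$ and $b_i$ act by
$$\iota_{a_i}+U\,b_i^*\wedge\qquad\text{and}\qquad \iota_{b_i}-U\,a_i^*\wedge .$$
(Other orientation conventions interchange $a_i$ and $b_i$.) Each of $C\{i\le0\}$ and $C\{j\le0\}$ is a copy of the uncompleted $HF^-(P)$, which is the free $A$-module on its top generator.

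**(F6) Zero surgery** [OS5, Theorem 3.1 and §4.8; Ni, §3; LR]. The complex $CF^-(\partial D,\mathfrak t_k)$ is quasi-isomorphic to the cone of
$$\mathsf v+t\,\mathsf h:\ C\{i\le0,\ j\le k\}_R\longrightarrow C\{i\le0\}_R ,$$
where the subscript means $\otimes_{\mathbb Z[U]}R[[U]]$. The inclusion of the target into the cone induces the 2-handle map. Here $\mathsf v$ is the inclusion. The map $\mathsf h$ is the restriction of
$$C\{j\le k\}\xrightarrow{\,U^k\,}C\{j\le0\}\simeq C\{i\le0\},$$
where the last equivalence is induced by Heegaard moves.

This is the general zero-surgery formula for null-homologous knots. The sources use $CF^+$; the completed $CF^-$ is the inverse limit of the kernels of $U^N$ on $CF^+$.

## 3. Proof of the gluing theorem

**Lemma 3.** *If $1-e^h$ is a unit of $R$ for some $h\in K_Y$, then $HF^\infty(Y,\mathfrak s)=0$.*

*Proof.* Write $h=\delta y$. By (F3), after possibly replacing $y$ by $-y$, some $p=1-e^yU^m$ with $m\ge0$ kills the fully twisted $HF^\infty$. The fully twisted complex therefore becomes acyclic when $p$ is inverted. It is free over a ring of finite global dimension, so it becomes contractible. Since $p$ maps to a unit of $R[[U]]$, our complex is contractible too. ∎

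Call a cut *good* if $F^\infty_{Z_1}$ and $F^\infty_{Z_2}$ vanish for all spin$^c$ structures. Then $\Psi_{Z_1}$ has a preimage under $\tau$, and $F^+_{Z_2}$ has the same value on all preimages. So
$$\mathcal O_{Y,\mathfrak s}=F^+_{Z_2}\tau^{-1}\Psi_{Z_1}$$
is defined up to $\pm e^h$ with $h\in K_Y$. We omit the inserted classes $\alpha_i$ in this section, since (F4) carries them along.

Now let $R$ be the Novikov ring of Theorem 2. It consists of the series $\sum_{h\in K_Y}n_he^h$ with only finitely many terms in each range $\eta\cdot h<N$. In it, $1-e^h$ is a unit whenever $\eta\cdot h\ne0$. By Lemma 3 and (F2), the cut in Theorem 2 is good. By (F4), the left side of the theorem is $\mathcal O_{Y,\mathfrak s}$.

**Lemma 4.** *Let $Y,Y'$ be disjoint, compatibly oriented good cuts with $K_{Y'}\subset K_Y$. For suitable representatives,*
$$\mathcal O_{Y,\mathfrak s}=\sum_{h\in K_Y/K_{Y'}}e^h\,\mathcal O_{Y',\mathfrak s+h}.$$

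*Proof.* Write $X=Z'\cup_{Y'}W\cup_YZ$. Every class in $K_Y$ vanishes on $Z'\cup W$. Hence the sum in (F1) for gluing $Z'$ to $W$ has one term. Also, a class in $K_Y$ vanishes on $W\cup Z$ exactly when it lies in $K_{Y'}$. Hence the sum for gluing $W$ to $Z$ is indexed by $K_Y/K_{Y'}$.

Suppose $Z'$ is the incoming side, and choose $\zeta$ with $\tau\zeta=\Psi_{Z'}$. Then $\tau F_W^+\zeta=\Psi_{Z'\cup W}$, so
$$\mathcal O_{Y,\mathfrak s}=F_Z^+F_W^+\zeta=\sum_he^hF^+_{W\cup Z,\mathfrak s+h}\,\zeta ,$$
as required.

Suppose $Z$ is the incoming side, and choose $\zeta$ with $\tau\zeta=\Psi_Z$. Then $\mathcal O_{Y,\mathfrak s}=F^+_{Z'}F_W^+\zeta$ and $\tau F_W^+\zeta=\sum_he^h\Psi_{Z\cup W,\mathfrak s+h}$. This gives the same conclusion. ∎

*Proof of Theorem 2.* First let $Y$ be any good cut with $b^+\ge1$ on some side. That side contains a connected surface of positive square. Let $Y'$ bound its tubular neighborhood $V$. Then $H^1(V)\to H^1(Y')$ is onto, so $K_{Y'}=0$. The two sides of $Y'$ have $b^+=1$ and $b^+=b^+(X)-1\geq 1$. By (F2), $\mathcal O_{Y',\mathfrak s+h}=\pm\Phi_{X,\mathfrak s+h}$, and Lemma 4 gives the theorem.

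Now suppose $b^+(Z_1)=b^+(Z_2)=0$. Then $\eta|_Y\ne0$, so some $c\in K_Y$ has $\eta\cdot c\ne0$. For $m\ge1$, represent the dual of $mc$ by a connected surface in the interior of $Z_1$. It has square zero. Let $Y_m$ bound its tubular neighborhood.

We have $K_{Y_m}=\mathbb Z\,mc$, so $Y_m$ is good by Lemma 3. Its outer side has $b^+=b^+(X)-1\ge1$, so the first case applies to it. Fix a representative of $\mathcal O_{Y,\mathfrak s}$, and let $S$ be the finite set of $h\in K_Y$ with $\Phi_{X,\mathfrak s+h}\ne0$. Lemma 4 gives
$$\mathcal O_{Y,\mathfrak s}=e^{h_m}\sum_{h\in S}\pm\Phi_{X,\mathfrak s+h}\;e^{h+j_m(h)mc},$$
where the integer $j_m(h)$ depends only on $h$ modulo $mc$.

The exponents are distinct, so nothing cancels. Let $S'$ be the support of $\mathcal O_{Y,\mathfrak s}$, which is finite and independent of $m$. For $h,h'\in S$,
$$\big(j_m(h)-j_m(h')\big)\,mc\in(S'-S')-(S-S).$$
Since $c$ has infinite order, this forces $j_m$ to be constant on $S$ for large $m$. ∎

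## 4. The fiber sum formula

Assume $0\le k<g$. From now on $Y=\Sigma\times S^1$. Put $I=A\cap Q^{-1}A$ and $c_i=U-a_ib_i$.

By a *monomial* we mean $U^mx_1\cdots x_g$ with $m\ge0$ and $x_i\in\{1,a_i,b_i,c_i\}$. Its *weight* is $w=m+\sum\deg x_i$. The monomials form a basis of $A$, and those of weight at most $d$ form a basis of $B$.

**Lemma 5.** *The monomials of weight greater than $d$ span $I$, so $A=B\oplus I$. The pairing $\operatorname{Res}(Qxy)$ on $B$ is unimodular.*

*Proof.* Multiplication by $1+a_ib_i/U$ sends $1,a_i,b_i,c_i$ to
$$U^{-1}(U+a_ib_i),\quad a_i,\quad b_i,\quad U\cdot1 .$$
So $Q$ sends a monomial of weight $w$ to $U^{w-d-1}x_1'\cdots x_g'$, where $x_i'$ is $U+a_ib_i$, $a_i$, $b_i$ or $1$, respectively. These products form a $\mathbb Z[U]$-basis of $A$. This proves the first claim.

The coefficient of $a_ib_i$ in $(1+a_ib_i/U)x_iy_i$ is $U^{-1},1,-1,-U$ when $(x_i,y_i)$ is $(1,1)$, $(a_i,b_i)$, $(b_i,a_i)$, $(c_i,c_i)$, respectively. It is zero otherwise. So a monomial of $B$ with exponent $m$ and weight $w$ pairs nontrivially with exactly one monomial. That one has exponent $d-w$ and weight $d-m$, and the pairing is $\pm1$. ∎

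In particular $\varepsilon_k(xy)$ is unimodular on $B[[t]]$. Also, $I$ contains every element of degree greater than $2d$, and the degree $2d$ part of $B$ is $\mathbb ZU^d$.

**Proposition 6.** *Let $R$ be a domain containing $\mathbb Z[t^{\pm1}]$. Then $\Psi_D$ induces an isomorphism*
$$A_R\big/(1\mp tQ)I_R\ \cong\ HF^-(Y,\mathfrak t_k)$$
*for one choice of sign, independent of $R$. For $R=\mathcal L:=\mathbb Z((t))$, this module is free with basis $\{\Psi_D(\beta)\}_{\beta\in\mathcal B}$.*

*Proof.* The top generator of $C\{i\le0\}$ is $\Omega=a_1^*b_1^*\cdots a_g^*b_g^*$. Identify $A[U^{-1}]$ with $C$ by $x\mapsto x\Omega$, so that $C\{i\le0\}=A$. For $x\in A$, the element $x\Omega$ is the relative invariant of the 1-handlebody of $D$. The 2-handle map sends it to $\Psi_D(x)$.

Let $\mathbf 1$ generate $\Lambda^0H^1(\Sigma)$. By (F5), $a_ib_i\cdot a_i^*b_i^*=Ua_i^*b_i^*-\mathbf 1$. Hence $c_1\cdots c_g\Omega=\mathbf 1$. The top generator of $C\{j\le k\}$ is therefore
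$$U^{-g-k}\mathbf 1=U^{-g-k}c_1\cdots c_g\,\Omega=Q^{-1}\Omega .$$
So $C\{j\le k\}=Q^{-1}A$ and $C\{i\le0,\ j\le k\}=I$.

Heegaard moves respect the $A$-action and the relative grading [OS3, Theorem 2.1]. Thus $\mathsf h$ is the restriction of an isomorphism $Q^{-1}A\to A$ of relatively graded $A$-modules. Such a map sends $Q^{-1}$ to $\pm1$, so $\mathsf h=\mp Q$.

The map $1\mp tQ$ is injective, being the nonzero scalar $1\mp tU^k$ plus a nilpotent. The first claim now follows from (F6).

For the second, let $N:A\to A$ be $0$ on $B$ and $\pm Q$ on $I$. It is homogeneous of degree $2k\geq0$, so $\sum t^nN^n$ inverts $1-tN$ on $A_{\mathcal L}$. Applying $1-tN$ to $B\oplus I$ gives
$$A_{\mathcal L}=(B\otimes\mathcal L)\oplus(1\mp tQ)I_{\mathcal L}.\qquad∎$$

Now work over $\mathcal L$. By Lemma 3, $\tau$ is an isomorphism for $Y$. Let $D'$ be a second copy of $D$, and trivialize the normal bundles so that
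$$M_1=Z_1\cup_YD',\qquad M_2=D\cup_YZ_2,\qquad X=Z_1\cup_YZ_2,\qquad \Sigma\times S^2=D\cup_YD'.$$
Write $\mathcal O_{M_1},\mathcal O_{M_2},\mathcal O_X$ and $\mathcal E_k$ for the invariants of these four cuts.

By Proposition 6, the $\tau^{-1}\Psi_D(\beta)$ form a basis of $HF^+(Y)$, and the $\Psi_{D'}(\beta)$ form a basis of $HF^-(-Y)$. The ring $\mathcal L$ is a principal ideal domain, so these free modules are dual by the universal coefficient theorem. Hence the matrix $\big(\mathcal E_k(\beta\gamma)\big)$ is invertible over $\mathcal L$.

Define $\beta^\circ\in B\otimes\mathcal L$ by $\mathcal E_k(\beta^\circ\gamma)=\delta_{\beta\gamma}$, and expand
$$\Psi_{Z_1}(\alpha_1)=\sum_\beta r_\beta\,\Psi_D(\beta^\circ).$$
Closing up with $D'$ and inserting $\beta$ gives $r_\beta=\mathcal O_{M_1}(\alpha_1\beta)$. Closing up with $Z_2$ and inserting $\alpha_2$ then gives
$$\mathcal O_X(\alpha_1\alpha_2)=\sum_{\beta\in\mathcal B}\mathcal O_{M_1}(\alpha_1\beta)\,\mathcal O_{M_2}(\beta^\circ\alpha_2).\tag{2}$$
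This identity needs no hypothesis on $b^+$. The pairing in it is identified by the following proposition, proved in §5.

**Proposition 7.** *Up to sign and a power of $t$, $\mathcal E_k=\varepsilon_k$.*

*Proof of Theorem 1.* Since $b^+(Z_i)=b^+(M_i)-1$, we have $b^+(X)\ge2$. If $\mathfrak s$ belongs to no compatible triple, then $c_1(\mathfrak s)$ is nonzero on a rim torus. So both vanishing statements follow from the adjunction inequality [OS3, Theorem 1.5].

Choose $\eta_i\in H^2(M_i;\mathbb R)$ with $\eta_i(\Sigma)=1$. These classes agree on $Y$, so they glue to a class $\eta$ on $X$ that vanishes on rim tori. In $M_i$ the group $K_Y$ is $\mathbb Z\sigma$, and in $X$ it is $\mathbb Z\sigma\oplus\mathcal R$. Apply Theorem 2 and the homomorphism $e^h\mapsto t^{\eta\cdot h}$. Up to powers of $t$, this gives $\mathcal O_{M_i}=\Phi_{M_i}[\,\cdot\,]$ and $\mathcal O_X=\Phi_X[\,\cdot\,]$. Thus (2) and Proposition 7 give (1).

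To find $m$, take $\mathcal B$ homogeneous; the sum in (1) does not depend on the basis. The $t^j$ coefficient of $\varepsilon_k$ is supported in degree $2d-2jk$. Therefore
$$\beta^\circ=\sum_{j\ge0}t^j\beta_j,\qquad \deg\beta+\deg\beta_j=2d+2jk.\tag{3}$$
Adding $\sigma$ lowers $\dim\mathfrak s$ by $2k$. Unless both sides of (1) vanish identically, comparing degrees gives
$$2km=\dim\mathfrak s-\dim\mathfrak s_1-\dim\mathfrak s_2+2d .$$
Signatures add, and $\chi(X)=\chi(M_1)+\chi(M_2)+4g-4$. So the right side equals $\frac14\big(c_1(\mathfrak s)^2-c_1(\mathfrak s_1)^2-c_1(\mathfrak s_2)^2-8k\big)$. ∎

## 5. The pairing: proof of Proposition 7

### Step 1: the top degree

If $\deg x>2d$, then every $Q^nx$ with $n\geq 0$ lies in $I$. So $x=(1\mp tQ)\sum_n(\pm tQ)^nx$ is zero in the module of Proposition 6, and $\mathcal E_k(x)=0$.

In the monomial basis, the row of $U^d$ in the invertible matrix $\big(\mathcal E_k(\beta\gamma)\big)$ thus has only one nonzero entry. Hence $\mathcal E_k(U^d)$ is a unit of $\mathcal L$.

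If $k>0$, homogeneity gives $\mathcal E_k(U^d)=\pm t^l$ for some $l$. No lower power of $t$ occurs in $\mathcal E_k$, since its coefficient would be supported in degree greater than $2d$.

### Step 2: the case $k=0$

Inverting $U$ in Proposition 6 gives $HF^\infty(Y)=A_R[U^{-1}]/(1\mp tQ)$. By Lemma 3 this vanishes for $R=\mathbb Q[t^{\pm1},(1-t)^{-1}]$. Reducing modulo $H_1(\Sigma)$ shows that $1\mp t$ is a unit there. So the relation is $1-tQ$.

For $y\in A[U^{-1}]$, the series defining $\varepsilon_0$ telescopes:
$$\varepsilon_0\big((1-tQ)y\big)=\operatorname{Res}(Qy).\tag{4}$$
So $\varepsilon_0$, like $\mathcal E_0$, vanishes on $(1-tQ)I$. Both are supported in degree $2d$, where the quotient is $\mathcal LU^d$. Both take a unit value on $U^d$. Hence $\mathcal E_0=u\,\varepsilon_0$ for a unit $u\in\mathcal L$.

Take $R=\mathbb Q[t^{\pm1}]$ and
$$T=A_R\cap(1-tQ)A_R[U^{-1}].$$
We claim that $\varepsilon_0(T)=R=\mathcal E_0(T)$ inside $\mathbb Q((t))$.

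By (4), $\varepsilon_0(T)\subset R$. Let $\nu=a_2b_2\cdots a_gb_g$, with $\nu=1$ if $g=1$. Then
$$(1-t)^2\nu=(1-tQ)\big(1-t+t\,a_1b_1/U\big)\nu$$
lies in $T$. Since $\operatorname{Res}(Q^n\nu)=n$, its image under $\varepsilon_0$ is $1$. So $\varepsilon_0(T)=R$.

On the other hand, $T$ is the set of $x$ for which $\Psi_D(x)$ vanishes in $HF^\infty(Y;R)$. As $\Psi_D$ is onto, $\Psi_D(T)=\tau HF^+(Y;R)$. Therefore
$$\mathcal E_0(T)=\big\langle HF^+(Y;R),\ \Psi_{D'}(1)\big\rangle .$$
By Proposition 6, $\Psi_{D'}(1)$ freely generates the top grading of $HF^-(-Y;R)$. Since $R$ is a principal ideal domain, the universal coefficient theorem gives a class that pairs with it to $1$. This proves the claim.

It follows that $u$ is a rational multiple of a power of $t$. It is also a unit of $\mathbb Z((t))$, so the multiple is $\pm1$.

### Step 3: from $k$ to $k+1\le g-1$

The 2-handles of $D\cup D'$ form cobordisms $P\to Y\to P$. Present them by Heegaard triples $(\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma)$ and $(\boldsymbol\alpha,\boldsymbol\gamma,\boldsymbol\beta')$. Here $\boldsymbol\gamma$ is obtained from $\boldsymbol\beta$ by replacing the meridian of the knot by its longitude $\lambda$, and $\boldsymbol\beta'$ is a translate of $\boldsymbol\beta$.

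Take basepoints $z,w$ joined by a short arc that crosses $\lambda$ once and meets no other curve. Wind away from this arc until the diagrams are admissible for both basepoints.

For disks in the diagrams of $P$ we have $n_w=n_z$. On periodic domains of $Y$, the number $n_w-n_z$ is the intersection number with $\mathrm{pt}\times S^1$. Label the points so that it is $1$ on $\Sigma$. Disks and triangles are then counted with the weights
$$U^{n_z}t^{n_w-n_z}\ \text{ for the basepoint }z,\qquad U^{n_w}t^{n_w-n_z}\ \text{ for the basepoint }w .$$
The second weight is obtained from the first by the substitution $t\mapsto tU$.

Moving the basepoint changes the spin$^c$ structure on $Y$ by $\pm PD[\mathrm{pt}\times S^1]$ [OS1, §2.6]. The substitution raises the grading of $t$ by $2$. So the generators that represent $\mathfrak t_k$ for $z$ represent $\mathfrak t_{k+1}$ for $w$.

Let $G,G'$ be the two triangle maps for $z$, and represent $\Omega$ by a cycle. By the proof of Lemma 3, $CF^\infty(Y,\mathfrak t_k)$ is acyclic over $\mathbb Z[t^{\pm1},U^{\pm1},(1-tU^k)^{-1}]$. Choose a homogeneous chain $y$ in it with $\partial y=G\Omega$. The image of $y$ in $CF^+$ represents $\tau^{-1}\Psi_D(1)$. Expand
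$$G'y=\sum_nt^ny_n,\qquad y_n\in CF^\infty(P;\mathbb Z).$$

Then $\mathcal E_k=\sum t^n\varphi_n$, where $\varphi_n(x)$ is obtained by projecting $y_n$ to $CF^+(P)$, acting by $x$, and applying the 3-handle maps. Substituting $t\mapsto tU$ throughout gives $\mathcal E_{k+1}=\sum t^n\varphi_n'$, where $\varphi'_n$ is obtained in the same way from $U^ny_n$. Hence
$$\varphi_n'(x)=\varphi_n(U^nx)\quad(n\ge0),\qquad \varphi_n(x)=\varphi_n'(U^{-n}x)\quad(n\le0).\tag{5}$$

Let $Q$ and $d$ refer to $k$. By induction there is an integer $m$ such that, up to an overall sign,
$$\varphi_n(x)=\operatorname{Res}(Q^{n-m}x)\ \text{ for }n>m,\qquad \varphi_n=0\ \text{ for }n\le m .$$
By Step 1 there is an integer $l$ with $\varphi'_l(U^{d-1})=\pm1$ and $\varphi'_n=0$ for $n<l$. We show that $m=0$ and $l=1$.

Since $y$ is homogeneous, $\varphi'_n$ is supported in degree $2d-2k(n-m-1)-2n$. Taking $n=l$ gives
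$$l+k(l-m-1)=1.\tag{6}$$
If $l<0$, then (5) gives $\varphi_n=0$ for all $n<l$. This forces $l\le m+1$, contradicting (6).

So $l\ge0$, and (5) gives $\varphi_l(U^{l+d-1})=\pm1$. But $\operatorname{Res}(Q^jU^a)$ is always $0$ or $j^g$. Hence $l-m=1$, and (6) gives $l=1$ and $m=0$.

Now (5) yields $\mathcal E_{k+1}(x)=\sum_{n\ge1}t^n\operatorname{Res}\big((UQ)^nx\big)=t\,\varepsilon_{k+1}(x)$. ∎

## 6. Comparison with the original formula

For $k>0$, the formula in the body of [JM] keeps only the term $\beta_0$ of (3).

**The other terms are needed.** Take $g=3$ and $k=1$, with $\mathcal B=\{1,a_i,b_i,U\}$. Then
$$\varepsilon_1(1)=8t,\qquad\varepsilon_1(U)=1,\qquad\varepsilon_1(U^2)=0 .$$
So $1^\circ=U$ and $U^\circ=1-8tU$.

Let $M_1=M_2=X=\Sigma\times S^2$, which [JM, Theorem 1.9] allows, and let $\alpha_1=\alpha_2=1$. Our identity (2) reads $8t=8t+8t-8t$. Theirs would make $8t$ equal to $16t$ up to sign and a power of $t$.

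For $b^+(M_i)\ge2$, the omitted term is $-8t\,\Phi_{M_1}[\alpha_1U]\,\Phi_{M_2}[U\alpha_2]$. Its vanishing for all such manifolds is a case of the simple type conjecture, of which I know no proof.

**When they vanish.** For $k>0$, the terms with $j\geq1$ in (3) are absent if $k>d$, since $B$ has no elements of degree above $2d$. They also contribute nothing if each $M_i$ either has $b_1=0$ or has invariants that vanish on multiples of $U$. In these cases the formula of [JM] for $k\neq0$ holds verbatim.

To prove the second assertion, it suffices by (3) to show that $\phi(x)=\Phi_{M_i}[\alpha_ix]$ vanishes when $\deg x>d$. By hypothesis, $\phi$ kills the ideal $(H_1(\Sigma))$ or the ideal $(U)$. Modulo either one, every element of degree greater than $d$ is congruent to an element of $I$ of the same degree:

- Modulo $U$, use the monomials with exponent $0$, whose weight equals their degree.
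- Modulo $H_1(\Sigma)$, use $U^m\equiv c_1\cdots c_m$ for $m\le g$, and $U^m\in I$ for $m>g$.

On $I$ we have $\phi(x)=\pm t\,\phi(Qx)$ by Proposition 6. So the restriction of $\phi$ to degrees greater than $d$ has no lowest-order term in $t$, and it is zero.

**The case $k=0$.** Here Theorem 1 replaces the undetermined scalars of [JM] by an explicit matrix. Scalars do not suffice in (2). For $g=3$, the entries
$$\varepsilon_0(a_1b_1\cdot a_2b_2)=\sum_{n\geq1} n\,t^{n-1},\qquad \varepsilon_0(a_1b_1\cdot U)=\sum_{n\geq1} n^2t^{n-1}$$
lie in one row of the Gram matrix and agree at $t=0$, but they are not equal.
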